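\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Matrix Mittag--Leffler distributions and absorption times]{Matrix Mittag--Leffler distributions and a characterization of absorption times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a matrix Mittag--Leffler distribution with tail index $\alpha$ and arbitrary real matrix parameters is the absorption time of a finite semi--Markov process with Mittag--Leffler holding times, whose indices may depend on the state. Such a representation was known for phase--type parameters. The answer depends on $\alpha$ only through $N=\lfloor 1/\alpha\rfloor$. For even $N$ it consists of a pole condition and two explicit inequalities, and for odd $N\ge3$ it is a mixture criterion which those inequalities cannot replace. In particular, matrix--exponential parameters that are not of phase--type give an absorption time if and only if $\alpha\le1/2$. We also identify all real parameters that give a probability distribution for some $\alpha$.
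\end{abstract}
\maketitle

\section{Introduction}
Phase--type (PH) distributions, the absorption times of finite Markov jump processes, have both a matrix formula and a sample path interpretation. The formula alone defines the larger class of matrix--exponential (ME) distributions, see \cite{BN}. O'Cinneide \cite{OC} determined which of these are absorption times: the density has to be strictly positive and the Laplace transform has to have a unique dominant pole. Maier \cite{Maier} gave an algebraic proof.

A heavy--tailed counterpart was introduced by Albrecher, Bladt \& Bladt \cite{ABB1}. Write
\begin{equation}\label{eq:R}
R(z)=\bm\pi(z\bm I-\bm T)^{-1}\bm t .
\end{equation}
For a PH generator $(\bm\pi,\bm T)$ and $0<\alpha\le1$, they proved that $R(u^\alpha)$ is the Laplace transform of a probability distribution, the matrix Mittag--Leffler distribution, with density $x^{\alpha-1}\bm\pi E_{\alpha,\alpha}(\bm Tx^\alpha)\bm t$. They further showed that it is the absorption time of a semi--Markov process with Mittag--Leffler (ML) holding times. They observed that the first result extends to ME parameters, for which their sample path construction is not available. Multivariate and time--inhomogeneous versions followed in \cite{ABB2,ABB3,Bladt}. In particular, \cite{ABB2} defines the \emph{generalized matrix Mittag--Leffler} (GMML) distributions, in which the index may vary from state to state; for the corresponding processes see \cite{RT}. All these constructions start from a PH generator. Related realization questions have been studied for fractional linear systems \cite{Kac} and for multivariate PH distributions \cite{Per26}, but we know of no analogue of O'Cinneide's theorem for the GMML class.

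In this paper the parameters in \eqref{eq:R} are arbitrary real matrices, normalized by $R(0)=1$. We first show that $R(u^\alpha)$ is a Laplace transform for some $\alpha$ exactly when $R'<0$ on $(0,\infty)$. Our main result, Theorem \ref{th:main}, then gives for every $\alpha\in(0,1]$ necessary and sufficient conditions for $R(u^\alpha)$ to be GMML. We assume $R'(0)\ne0$, which for $\alpha<1$ says that the tail index is $\alpha$, and which holds for all ME parameters. For $\alpha>1/2$ only PH parameters occur. If $N=\lfloor1/\alpha\rfloor$ is even, the conditions are that $R(u^{1/N})$ has a positive density, that $R$ has a largest real pole $-\rho<0$, and that
\[ R(-r)>R(r),\qquad 0<r<\rho . \]
Non--real poles need no longer be dominated by $-\rho$. It follows that for $\alpha\le1/2$ \emph{every} ME distribution gives rise to a finite absorption time, with indices $\alpha$ and $2\alpha$, and that the bound $1/2$ is sharp.

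The proof separates $R$ from the cone of realizable functions by a linear functional, and then analyses that functional. The use of order units and states for proving positivity theorems is borrowed from real algebra, see \cite{BSS}. We also use a multiplier argument of the type of P\'olya \cite{Polya}, a bookkeeping of signs by copies of the state space similar to that of Peralta \cite{Per21}, and the representation of positive solutions of the heat equation that goes back to Widder and to Robbins \& Siegmund \cite{RS}. The versions we need are proved below.

Section \ref{sec2} fixes notation and collects known facts. Section \ref{sec3} decides when \eqref{eq:R} leads to a distribution, and Section \ref{sec4} when it leads to an absorption time. Consequences and examples are given in Section \ref{sec5}, and Section \ref{sec6} lists what remains open.

\section{Background}\label{sec2}
\subsection{Mittag--Leffler distributions and Laplace inversion}
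The ML distribution of index $\alpha\in(0,1]$ and rate $\lambda>0$ has Laplace transform $\lambda/(\lambda+u^\alpha)$, see \cite{Pillai}. For $\alpha<1$ it is a mixture of exponential distributions, so there is a function $k_{\alpha,\lambda}\ge0$ with
\begin{equation}\label{eq:stieltjes}
\frac1{\lambda+u^\alpha}=\int_0^\infty\frac{k_{\alpha,\lambda}(y)}{y+u}\dd y,\qquad|\arg u|<\pi .
\end{equation}

For a rational function $\psi$ with $\psi(\infty)=0$, let $f_\alpha[\psi]$ be the continuous function on $(0,\infty)$ with Laplace transform $\psi(u^\alpha)$. Let $\alpha<1$, and suppose that $\psi$ has no pole in the closed sector $|\arg z|\le\alpha\pi/2$, as is the case when $\psi(u^\alpha)$ is the transform of a distribution. Choose $\theta\in(\pi/2,\pi)$ such that there is no pole in $|\arg z|\le\alpha\theta$. Then
\begin{equation}\label{eq:inv}
f_\alpha[\psi](x)=\frac1{2\pi\ii x}\int_{\gamma}e^{w}\psi\big((w/x)^\alpha\big)\dd w ,
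\end{equation}
where $\gamma$ comes in along $\arg w=-\theta$, follows the unit circle through $1$, and leaves along $\arg w=\theta$. If $\psi(z)\sim cz^{-m}$ at infinity, Hankel's formula for $1/\Gamma$ and dominated convergence give
\begin{equation}\label{eq:asy}
f_\alpha[\psi](x)=\begin{cases}\big(c/\Gamma(m\alpha)+o(1)\big)\,x^{m\alpha-1},&x\downarrow0,\\[2pt] \big(\psi'(0)/\Gamma(-\alpha)+o(1)\big)\,x^{-\alpha-1},&x\to\infty.\end{cases}
\end{equation}
Likewise, if $|z\psi(z)|\le M$ and $|\psi(z)-\psi(0)|\le M|z|$ for $|\arg z|\le\alpha\theta$, then
\begin{equation}\label{eq:bound}
|f_\alpha[\psi](x)|\le C_{\alpha,\theta}\,M\min(x^{\alpha-1},x^{-\alpha-1}).
\end{equation}

\subsection{Phase--type distributions}
A PH generator $(\bm\pi,\bm T)$ consists of the initial distribution and the sub--intensity matrix $\bm T=\{t_{ik}\}$ of a Markov jump process on $p$ transient states. Its exit vector is $\bm t=-\bm T\bm e$, where $\bm e$ is the vector of ones. We always delete states that are never visited.

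\begin{theorem}[O'Cinneide \cite{OC}]\label{th:OC}
A real rational function $\psi$ with $\psi(\infty)=0$ is a positive multiple of the Laplace transform of a PH distribution if and only if $f_1[\psi]>0$ on $(0,\infty)$ and $\psi$ has a unique pole of maximal real part, which is negative.
\end{theorem}

\subsection{Generalized matrix Mittag--Leffler distributions}
Keep the embedded chain of the jump process, but let the holding time in state $i$ be ML with index $\alpha_i\in(0,1]$ and rate $-t_{ii}$. By a first step argument, the absorption time of this semi--Markov process has Laplace transform
\begin{equation}\label{eq:gmml}
\bm\pi\big(\bm\Delta(u^{\alpha_1},\dots,u^{\alpha_p})-\bm T\big)^{-1}\bm t ,
\end{equation}
where $\bm\Delta$ denotes a diagonal matrix. These are the GMML distributions of \cite{ABB2}, and we also call their transforms GMML.

For an integer $N\ge1$, let $\SN$ be the set of rational functions
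\[ c_0+c_1\,\bm\pi\big(\bm\Delta(z^{j_1},\dots,z^{j_p})-\bm T\big)^{-1}\bm t,\qquad c_0,c_1\ge0,\quad j_i\in\{1,\dots,N\}, \]
with $(\bm\pi,\bm T)$ a PH generator. The usual constructions for mixtures, convolutions and geometric sums show that $\SN$ is closed under sums and products, and under $B\mapsto1/(1-B)$ when $B(0)<1$. By Gaussian elimination, $(\bm I-\bm B)^{-1}$ then has entries in $\SN$ whenever $\bm B$ has entries in $\SN$ and $\bm B(0)$ has spectral radius less than one. The set $\SN$ is also closed under $z\mapsto cz$ for $c>0$.

\section{Matrix Mittag--Leffler distributions with arbitrary parameters}\label{sec3}
From now on $R$ is a real rational function with $R(0)=1$ and $R(\infty)=0$. These are exactly the normalized functions \eqref{eq:R} with real $(\bm\pi,\bm T,\bm t)$. That $R(u^\alpha)$ is a Laplace transform if $R$ is one can be found in \cite{ABB1} and, in the language of step responses, in \cite{Tav}. The full range of admissible $R$ is much larger.

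\begin{theorem}\label{th:LT}
There is an $\alpha>0$ for which $R(u^\alpha)$ is the Laplace transform of a probability distribution if and only if $R$ has no pole in $[0,\infty)$ and $R'<0$ on $(0,\infty)$. In that case $R(u^\alpha)$ is the transform of a strictly positive probability density for all sufficiently small $\alpha$.
\end{theorem}
\begin{proof}
A non--constant Laplace transform has a strictly negative derivative, which gives necessity. Conversely, let $G(z)=-zR'(z)$. This rational function is positive on $(0,\infty)$, so $|zG'(z)/G(z)|\le M$ in some sector around that half--line. For small $\alpha$ we get
\[ \big|\log\big(G(yw^\alpha)/G(y)\big)\big|\le M\alpha|\log w|,\qquad y>0,\ w\in\gamma . \]
Integration by parts in \eqref{eq:inv} yields, with $y=x^{-\alpha}$,
\[ \frac{xf_\alpha[R](x)}{\alpha G(y)}=\frac1{2\pi\ii}\int_\gamma e^w\,\frac{G(yw^\alpha)}{G(y)}\,\frac{\mathrm{d}w}{w}. \]
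As $\alpha\downarrow0$, the right--hand side tends to $1$ uniformly in $y$. So $f_\alpha[R]>0$ for small $\alpha$, and its integral is $R(0)=1$.
\end{proof}

\section{Semi--Markov representations}\label{sec4}
\subsection{The characterization}
We say that $R$ satisfies (P) if it has real poles and the largest of them is negative. That pole is then denoted by $-\rho$. We write $\bm e_1,\dots,\bm e_N$ for the unit vectors of $\R^N$.

\begin{theorem}\label{th:main}
Let $R'(0)\ne0$, $0<\alpha\le1$ and $N=\lfloor1/\alpha\rfloor$.
\begin{enumerate}
\item[(i)] If $N=1$, then $R(u^\alpha)$ is GMML if and only if $R$ is the transform of a PH distribution.
\item[(ii)] If $N$ is even, then $R(u^\alpha)$ is GMML if and only if \emph{(P)} holds, $R(u^{1/N})$ is the transform of a probability distribution whose density $f_{1/N}[R]$ is strictly positive on $(0,\infty)$, and
\begin{equation}\label{eq:refl}
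R(-r)>R(r),\qquad0<r<\rho .
\end{equation}
\item[(iii)] For every $N\ge2$, $R(u^\alpha)$ is GMML if and only if \emph{(P)} holds and
\begin{enumerate}
\item[(a)] no pole $\zeta\ne-\rho$ of $R$ satisfies $\re\zeta^j\ge(-\rho)^j$ for all $j=1,\dots,N$;
\item[(b)] there is a random vector $\bm W$ in $[0,\infty)^N$, whose support contains $\{s\bm e_1:s\ge0\}$, such that for every real $z>-\rho$ the function $F(\bm x)=\E e^{-\langle\bm x,\bm W\rangle}$ is finite near $(z,z^2,\dots,z^N)$ and
\[ R(z)=F(z,z^2,\dots,z^N). \]
\end{enumerate}
\end{enumerate}
\end{theorem}

No finite--state structure or rationality is required of $\bm W$ in (b). We begin by showing that the indices of a representation are forced.

\begin{lemma}\label{lem:index}
$R(u^\alpha)$ is GMML if and only if $R\in\SN$, where $N=\lfloor1/\alpha\rfloor$. In any representation all indices are integer multiples of $\alpha$, and the index $\alpha$ itself occurs if and only if $R'(0)\ne0$.
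\end{lemma}
\begin{proof}
The `if' part of the first claim is clear. Suppose that $R(u^\alpha)$ equals \eqref{eq:gmml}. Let $V_i$ be the time that the Markov jump process with generator $(\bm\pi,\bm T)$ spends in state $i$. Then \eqref{eq:gmml} is $\E\exp(-\sum_iu^{\alpha_i}V_i)$, which for small $u$ is a convergent power series in the $u^{\alpha_i}$, with linear coefficients $-\E V_i<0$. Suppose some index is not a multiple of $\alpha$, and let $\beta$ be the smallest such index. A sum of two or more indices cannot equal $\beta$, since each summand would be a multiple of $\alpha$. So $u^\beta$ has a negative coefficient, whereas $R(u^\alpha)$ is a power series in $u^\alpha$. This is a contradiction. Comparing the coefficients of $u^\alpha$ gives the last claim.
\end{proof}

This proves (i). In what follows we put
\[ v(\zeta)=(\re\zeta,\re\zeta^2,\dots,\re\zeta^N),\qquad p_{\bm s}(z)=\sum_{j=1}^Ns_jz^j , \]
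and inequalities between vectors are understood coordinatewise.

\begin{proof}[Proof of necessity in Theorem \ref{th:main}]
Let $R\in\SN$ have generator $(\bm\pi,\bm T)$ and exponents $j_1,\dots,j_p$, one of which equals $1$. Let $W_j$ be the time that the Markov jump process spends in the states $i$ with $j_i=j$. Conditioning on a path of the embedded chain through a state with $j_i=1$ shows that the support of $\bm W$ contains the first half--axis. With $\bm M(\bm x)=\bm T-\bm\Delta(x_{j_1},\dots,x_{j_p})$ we have
\[ F(\bm x)=\int_0^\infty\bm\pi e^{\bm M(\bm x)y}\bm t\dd y . \]
Every state can be reached and leads to absorption, so $F(\bm x)$ is finite exactly when the Perron root of $\bm M(\bm x)$ is negative. This is an open condition. The Perron root of $\bm M(v(z))$ is negative for $z\ge0$. It is at least as large as every diagonal entry, and hence positive for large negative $z$. Let $-\rho$ be its largest zero. Then $R(z)=F(v(z))$ for $z>-\rho$, and $R(z)\to\infty$ as $z\downarrow-\rho$ by Fatou's lemma. This proves (P) and (b).

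For $0<r<\rho$ we have $p_{\bm W}(-r)\le p_{\bm W}(r)$, strictly so when $W_1>0$. This gives \eqref{eq:refl}. Further, $R(u^{1/N})$ is GMML. Its density is a mixture of convolutions of ML densities, and so is strictly positive. Up to here $N\ge1$ was arbitrary.

For (a), let $N\ge2$ and let $\zeta$ be a pole with $v(\zeta)\ge v(-\rho)$. Some irreducible diagonal block of $\bm T-\bm\Delta(\zeta^{j_1},\dots,\zeta^{j_p})$ has a null vector $\bm y\ne\bm 0$. Within this block,
\[ \sum_{k\ne i}t_{ik}|y_k|\ge|\zeta^{j_i}-t_{ii}|\,|y_i|\ge\big((-\rho)^{j_i}-t_{ii}\big)|y_i| . \]
The same block of $\bm M(v(-\rho))$ has Perron root at most $0$. By the Perron--Frobenius theorem, all $|y_i|$ are positive and equality holds throughout. Thus $\zeta^{j_i}=(-\rho)^{j_i}$ and $|\zeta|=\rho$. Now $\re\zeta^2\ge\rho^2$ leaves only $\zeta=\pm\rho$, and $\rho$ is not a pole.
\end{proof}

The rest of this section proves sufficiency.

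\subsection{Domination of resolvents}
Fix $N\ge2$ and $\rho>0$. For $\delta>0$ define
\begin{gather*}
H=\operatorname{conv}\{v(x):-\rho\le x\le0\}+[0,\infty)^N,\\
K=\{\zeta\in\C:v(\zeta)\in H\},\qquad U_\delta=\{\zeta\in\C:v(\zeta)+\delta\bm e\in H\}.
\end{gather*}
The closed sets $U_\delta$ contain $K$ in their interior and decrease to $K$ as $\delta\downarrow0$. Both $K$ and $U_\delta$ are star--shaped about $0$. With $b_j=\rho^j$ for odd $j$ and $b_j=0$ for even $j$, we have
\begin{equation}\label{eq:U}
\re z^j\ge-b_j-\delta\quad(1\le j\le N),\qquad\re z\ge\tfrac12|z|-C_\delta\qquad\text{on }U_\delta ,
\end{equation}
the second estimate following from the cases $j=1,2$ of the first. We shall repeatedly use the elementary fact that, for $\theta\in[-\pi,\pi]$,
\begin{equation}\label{eq:cos}
\cos j\theta\ge0\ \text{ for }j=1,\dots,N\quad\Longleftrightarrow\quad|\theta|\le\pi/(2N).
\end{equation}

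For a complex rational function $\psi$ and $B\in\SN$, write $\psi\ll B$ if
\[ \psi=\sum_{k=0}^3\ii^kB_k\quad\text{with}\quad B_0,\dots,B_3\in\SN,\quad B-\sum_kB_k\in\SN . \]
Such relations can be added and multiplied, and $c\ll2|c|$ for constants $c$. Let $\re\psi$ and $\im\psi$ be the real rational functions that agree with the real and imaginary parts of $\psi$ on $\R$. If $\psi\ll B$, then $B\pm\re\psi$ and $B\pm\im\psi$ lie in $\SN$, and conversely the latter implies $\psi\ll2B$. Moreover,
\begin{equation}\label{eq:star}
\psi\ll B,\quad B(0)<1\quad\Longrightarrow\quad\frac1{1-\psi}\ll\frac1{1-B}.
\end{equation}
Indeed, after adding half of $B-\sum_kB_k$ to each of $B_0$ and $B_2$ we may assume $B=\sum_kB_k$. Let $\bm B$ be the circulant matrix with first row $(B_k)$. The first row $(B_k')$ of $(\bm I-\bm B)^{-1}$ lies in $\SN$, and $\sum_k\ii^kB'_k=1/(1-\psi)$ and $\sum_kB_k'=1/(1-B)$.

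\begin{lemma}\label{lem:key}
For every $\delta>0$ there are $\lambda>\rho$ and $C,n>0$ such that, as functions of $z$,
\[ \frac1{z-\zeta}\ll\frac{C(1+|\zeta|)^n}{z+\lambda}\qquad\text{for all }\zeta\notin U_\delta . \]
\end{lemma}
\begin{proof}
\emph{Step 1.} We find finitely many non--constant polynomials $q$ and one $B\in\SN$, with $B(\infty)=0$ and no pole in $[-\rho,\infty)$, such that every $\zeta\notin U_\delta$ satisfies
\begin{equation}\label{eq:step1}
\frac1{q(z)-q(\zeta)}\ll B(z)
\end{equation}
for one of these $q$. Since majorants can be added, it suffices by compactness to treat a neighbourhood of a point $\zeta_0\notin K$, and all large $\zeta\notin U_\delta$.

Separating $v(\zeta_0)$ from $H$ gives $\bm s\ge\bm 0$ with $\re p_{\bm s}(\zeta_0)<\min_{[-\rho,0]}p_{\bm s}$. Let $q_0(z)=\prod_j(1+\eps s_jz^j)$, so that $1/q_0\in\SN$. For small $\eps>0$, a first order expansion shows that
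\[ |q_0(\zeta_0)|<\min_{[-\rho,0]}q_0=\min_{[-\rho,\infty)}q_0 . \]
Take for $q$ a high power of $q_0$. Then there is a constant $c<\min_{[-\rho,\infty)}q$ with $2|q(\zeta)|\le c$ for $\zeta$ near $\zeta_0$. Hence $q(\zeta)/q(z)\ll c/q(z)$, and \eqref{eq:star} gives \eqref{eq:step1} with $B=1/(q-c)$.

Next suppose that $|\zeta|$ is large and $\re\zeta^j\ge-b_j-\delta$ for all $j\le N$. By \eqref{eq:cos}, $|\arg\zeta|\le\pi/(2N)+o(1)$, so $\re\zeta^j\ge\rho^j$ for $j<N$. Then $v(\zeta)+\delta\bm e$ dominates $v(0)$ if $N$ is even, and $v(-\rho)$ if $N$ is odd, so that $\zeta\in U_\delta$. Consequently every large $\zeta\notin U_\delta$ has $\re\zeta^j<-b_j-\delta$ for some $j\le N$. Put $c=b_j+\delta/2$. The functions $e^{-cs}\pm\re e^{\zeta^js}$ and $e^{-cs}\pm\im e^{\zeta^js}$ are positive for $s>0$. Theorem \ref{th:OC}, applied in the variable $z^j$, gives \eqref{eq:step1} with $q=z^j$ and $B=2/(z^j+c)$.

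\emph{Step 2.} Write $B=P/Q$ in lowest terms, and choose $\lambda_1>\rho$ and $\eta>0$ with $Q>\eta$ on $[-\lambda_1,\infty)$. Put $A=1/(z+\lambda_1)$ and $Q-\eta=\sum_{i=0}^ra_i(z+\lambda_1)^i$, where $a_r>0$. For $k>r$ and $x=k/s$,
\[ f_1[(Q-\eta)A^k](s)=\frac{s^{k-1}e^{-\lambda_1s}}{(k-1)!}\sum_{i=0}^ra_i\frac{(k-1)\cdots(k-i)}{k^i}\,x^i . \]
As $k\to\infty$, the coefficients of the sum tend to those of $\sum_ia_ix^i$, which is bounded below on $[0,\infty)$ by a positive multiple of $\sum_ix^i$. So for a large $k$ the sum is positive for all $x>0$, and $(Q-\eta)A^k\in\mathcal S_1$ by Theorem \ref{th:OC}. Multiplying by $B$ we get $PA^k-\eta BA^k\in\SN$. Therefore
\[ \frac{A^k}{q(z)-q(\zeta)}\ll\eta^{-1}PA^k , \]
and the right--hand side is a polynomial in $A$ without constant term.

Let $l$ exceed the degrees of all the $q$. Then $A^l(q(z)-q(\zeta))/(z-\zeta)$ is a polynomial in $A$ whose coefficients are $O((1+|\zeta|)^l)$. With $n_1=k+l$ we obtain
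\[ \frac{A^{n_1}}{z-\zeta}\ll C(1+|\zeta|)^l(A+\dots+A^{n_1}). \]
Insert this into the identity
\[ \frac1{z-\zeta}=\sum_{i=1}^{n_1}(\zeta+\lambda_1)^{i-1}A^i+(\zeta+\lambda_1)^{n_1}\frac{A^{n_1}}{z-\zeta}. \]
Finally, for $\rho<\lambda<\lambda_1$ and $i\geq1$, Theorem \ref{th:OC} gives $A^i\ll C_i/(z+\lambda)$.
\end{proof}

Now fix integers $d,m\ge1$ and put
\[ g(z)=(z+\rho)^{-d}(z+\rho+1)^{d-m}. \]
Then $g\in\mathcal S_1$, and $f_1[g](s)$ lies between two positive multiples of $s^{m-1}(1+s)^{d-m}e^{-\rho s}$. Let $\cA$ be the algebra of real rational functions without poles in $K\cup\{\infty\}$, and let $V=g\cA$. Thus $V$ consists of the real rational functions that are $O(z^{-m})$ and have no pole in $K$, except for one of order at most $d$ at $-\rho$.

Let $V_1$ be the subspace of those $\psi\in V$ whose poles, other than $-\rho$, have real part less than $-\rho$. For $\psi\in V_1$ the ratio $f_1[\psi]/f_1[g]$ extends continuously to $[0,\infty]$, with value $(\psi/g)(\infty)$ at $0$ and $(\psi/g)(-\rho)$ at $\infty$. By Theorem \ref{th:OC},
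\begin{equation}\label{eq:V1}
Cg\pm\psi\in\mathcal S_1\qquad\text{if }\psi\in V_1\text{ and }C>\sup|f_1[\psi]/f_1[g]| .
\end{equation}

Call a linear functional $L$ on $V$ a \emph{state} if $L\ge0$ on $V\cap\SN$ and $L(g)=1$.

\begin{lemma}\label{lem:unit}
For every $\psi\in V$ there is a $C$ with $Cg\pm\psi\in\SN$. If $L(\psi)>0$ for every state $L$, then $\psi\in\SN$.
\end{lemma}
\begin{proof}
By partial fractions and Lemma \ref{lem:key}, $\psi/g\ll B$ for a polynomial $B$ in $1/(z+\lambda)$, with $\lambda>\rho$. So $gB\pm\psi\in\SN$, and \eqref{eq:V1} applies to $gB$. Hence $g$ is an algebraic interior point of the convex cone $V\cap\SN$. If $\psi$ is outside this cone, the Hahn--Banach theorem gives a non--zero functional $L$ that is non--negative on the cone and has $L(\psi)\le0$. The first claim forces $L(g)>0$.
\end{proof}

\subsection{The structure of states}
Let $L$ be a state, extended complex--linearly, and put
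\[ \ell(\zeta)=L\Big(\frac{g(z)}{\zeta-z}\Big),\qquad\zeta\notin K . \]
By Lemma \ref{lem:key}, $L\big(g(z)\prod_{i\le k}(\zeta_i-z)^{-1}\big)$ is locally bounded for $\zeta_1,\dots,\zeta_k\notin K$. The resolvent identity then shows that $\ell$ is holomorphic off $K$ and may be differentiated under $L$. Again by Lemma \ref{lem:key}, $\ell$ has polynomial growth outside each $U_\delta$.

Let $0<\delta<1/2$. Choose a smooth $\chi:\C\to[0,1]$ that equals $1$ on $U_{\delta/2}$, vanishes outside $U_\delta$, and has a gradient of polynomial growth. (Compose $v$ with a mollified indicator of $H-\frac34\delta\bm e$.) Let $\kappa_\delta$ be the complex measure on $U_\delta$ with density $-\ell\,\bar\partial\chi/(\pi g)$, which has polynomial growth. There is an $n_\delta\ge m$ such that $\int(1+|z|)^{-n_\delta}\dd|\kappa_\delta|<\infty$ and
\begin{equation}\label{eq:kappa}
L(\psi)=\int\psi\dd\kappa_\delta\qquad\text{if }\psi\text{ is rational, has no pole in }U_\delta\text{, and is }O(z^{-n_\delta}).
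\end{equation}
Indeed, by partial fractions the residues of $\ell\psi/g$ at the poles of $\psi/g$ add up to $-L(\psi)$, and \eqref{eq:kappa} is Green's formula for $(1-\chi)\ell\psi/g$.

Let $\bm s\ge\bm 0$ with $s_1>0$. The functions $\prod_j(1+s_jz^j/k)^{-k}\in\SN$ converge to $e^{-p_{\bm s}(z)}$ as $k\to\infty$. By \eqref{eq:U}, for each $n$ they are bounded on $U_\delta$ by $C_n(1+|z|)^{-n}$, uniformly in large $k$. Passing to the limit in \eqref{eq:kappa}, we see that
\begin{equation}\label{eq:h}
h(\bm s)=\int e^{-p_{\bm s}(z)}\dd\kappa_\delta(z)
\end{equation}
is independent of $\delta$, continuous and non--negative on $\{\bm s\ge\bm 0:s_1>0\}$. In the same way, for $\eps>0$ and $\psi$ in $\cA$ or its complexification,
\begin{equation}\label{eq:Leps}
L_\eps(\psi)=\int e^{-\eps z}\psi(z)\dd\kappa_\delta(z)
\end{equation}
is the same for all $\delta$ such that $\psi$ has no pole in $U_\delta$, and $L_\eps\ge0$ on $\cA\cap\SN$. For $\psi\in V$ and $0<c<1$, the function $\psi_c(z)=\psi(cz)$ lies in $\cA$, because $K$ is star--shaped and $-\rho/c\notin K$.

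\begin{lemma}\label{lem:state}
There are $a,b\ge0$ with
\begin{equation}\label{eq:mass}
a+b+\int_0^\infty f_1[g](s)\,h(s\bm e_1)\dd s=1
\end{equation}
such that, for all $\psi\in V$,
\begin{equation}\label{eq:dec}
L(\psi)=a\,(\psi/g)(\infty)+b\,(\psi/g)(-\rho)+\lim_{c\uparrow1,\ \eps\downarrow0}L_\eps(\psi_c).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:V1} and the theorems of Hahn--Banach and Riesz, there is a probability measure $\sigma$ on $[0,\infty]$ with $L(\psi)=\int f_1[\psi]/f_1[g]\dd\sigma$ for $\psi\in V_1$. Let $a$ and $b$ be its masses at $0$ and $\infty$. For $\psi=(z+\lambda)^{-n}$, with $n$ large and fixed and $\lambda\ge\rho+1$, Fubini's theorem and \eqref{eq:kappa} also give $L(\psi)=\int_0^\infty f_1[\psi](s)h(s\bm e_1)\dd s$. By uniqueness of Laplace transforms, $\sigma$ has density $f_1[g](s)h(s\bm e_1)$ on $(0,\infty)$. This proves \eqref{eq:mass}.

For $\psi\in V_1$, taking $\delta$ small in \eqref{eq:Leps} and using Fubini's theorem, we get
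\[ L_\eps(\psi_c)=\int_\eps^\infty c^{-1}f_1[\psi]\big((s-\eps)/c\big)\,h(s\bm e_1)\dd s . \]
For $c\ge1/2$ and $\eps\le1$ the integrand is bounded by a constant times $f_1[g](s)h(s\bm e_1)$. So \eqref{eq:dec} holds on $V_1$ by dominated convergence.

For general $\psi\in V$, fix $\delta$ such that $\psi$ has no pole in $U_\delta$ other than $-\rho$. By Hermite interpolation, there is a polynomial $\Pi$ in $1/(z+\rho+1)$ such that $\psi/g-\Pi$ vanishes to order $d$ at $-\rho$ and to order $n_\delta$ at infinity. Then $g\Pi\in V_1$. The remainder $\psi-g\Pi$ satisfies \eqref{eq:dec} by \eqref{eq:kappa}, \eqref{eq:Leps} and dominated convergence, since $cU_\delta\subset U_\delta$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:main}(iii)]
Let $D$ be the interior of $\{F<\infty\}$. It is convex, stable under increasing the coordinates, and contains $v(x)$ for $x>-\rho$. The function $\E e^{-p_{\bm W}(\zeta)}$ is holomorphic on $v^{-1}(D)$, and so it equals $R$ on the component $\Omega$ of that set which contains $0$.

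If $\zeta\in K$, then $v(\zeta)\ge\E v(X)$ for a finitely valued random variable $X$ in $[-\rho,0]$. Unless $X=-\rho$ almost surely, $\E v(cX)\in D$ for all $c\in[0,1]$, so the segment $[0,\zeta]$ lies in $\Omega$. Together with (a), this shows that $-\rho$ is the only pole of $R$ in $K$. Let $d$ be its order, and let $m$ be the order of the zero of $R$ at infinity. Then $R\in V$. As $R>0$ on $(-\rho,\infty)$, the function $R/g$ is positive at $\infty$ and at $-\rho$.

Let $L$ be a state and $0<c<1$. For $z\in U_\delta$, the vector $v(cz)+\delta\bm e$ dominates a point of $\operatorname{conv}v([-c\rho,0])$, which is a compact subset of $D$. For small $\delta$ it follows that $cU_\delta\subset\Omega$ and that $F(v(cz))$ is bounded on $U_\delta$. By Fubini's theorem,
\[ L_\eps(R_c)=\E\,h(cW_1+\eps,c^2W_2,\dots,c^NW_N). \]
Now \eqref{eq:dec} and Fatou's lemma give
\[ L(R)\ge a\,(R/g)(\infty)+b\,(R/g)(-\rho)+\E[h(\bm W);W_1>0]. \]
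If $L(R)\le0$, then $a=b=0$, and by continuity $h(s\bm e_1)=0$ for all $s>0$. This contradicts \eqref{eq:mass}. So $R\in\SN$ by Lemma \ref{lem:unit}.
\end{proof}

\subsection{The even case}
Let $N=2n$ and $\Sigma=\{|\arg z|\le\pi/(2N)\}\cup\{0\}$. Then
\begin{equation}\label{eq:Keven}
K=\Sigma\cup[-\rho,0].
\end{equation}
The inclusion $\supset$ is clear. If $\zeta\in K$, then $\re\zeta^j\ge0$ for even $j\le N$, so $\pm\zeta\in\Sigma$ by \eqref{eq:cos}. If moreover $\re\zeta<0$, write $v(\zeta)\ge\E v(X)$ as above. Then $(\re\zeta)^2\le(\E X)^2\le\E X^2\le\re\zeta^2$, so $\zeta$ is real and lies in $[-\rho,0]$.

We can now describe the functionals $L_\eps$ completely.

\begin{lemma}\label{lem:even}
Let $L$ be a state and $\eps>0$, and put $h_j(t)=h(\eps\bm e_1+t\bm e_j)\ge0$. There is a finite measure $\mu\ge0$ on $[0,\rho]$ such that, for all $\psi\in\cA$ with $\psi(\infty)=0$,
\begin{equation}\label{eq:even}
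L_\eps(\psi)=\int_0^\infty f_{1/N}[\psi](t)\,h_N(t)\dd t+\int_{[0,\rho]}\frac{\psi(-r)-\psi(r)}{2r}\dd\mu(r).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1.} For $s,t\ge0$ let $\tilde h(s,t)=h((s+\eps)\bm e_1+t\bm e_2)$. By \eqref{eq:U},
\begin{equation}\label{eq:growth}
0\le\tilde h(s,t)\le C_\delta\,e^{(\rho+\delta)s+\delta t}\qquad\text{for every small }\delta>0 .
\end{equation}
Let $Z_t$ be a Brownian motion with variance $2t$, started at $s>0$, and let $\tau$ be its hitting time of $0$. For every complex $z$, the process $\exp(-zZ_t-z^2t)$ is a martingale. Stop it at $t\wedge\tau$ and integrate against $e^{-\eps z}\dd\kappa_\delta(z)$, which \eqref{eq:U} permits. By the reflection principle,
\begin{align*}
\tilde h(s,0)&=\E[h_2(\tau);\tau\le t]+\int_0^\infty\frac{e^{-(y-s)^2/4t}-e^{-(y+s)^2/4t}}{\sqrt{4\pi t}}\,\tilde h(y,t)\dd y\\
&=\E[h_2(\tau);\tau\le t]+e^{-s^2/4t}\int_0^\infty\frac{\sinh rs}r\dd\mu_t(r),
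\end{align*}
where $r=y/2t$ and the measure $\mu_t\ge0$ does not depend on $s$. For each $s$ the last integral stays bounded as $t\to\infty$. Hence a subsequence of the $\mu_t$ converges weakly to a finite measure $\mu$, with convergence of all these integrals. Thus
\[ \tilde h(s,0)=\E\,h_2(\tau)+\int_{[0,\infty)}\frac{\sinh rs}{r}\dd\mu(r), \]
and \eqref{eq:growth} shows that $\mu$ is carried by $[0,\rho]$. Multiply by $e^{-\lambda s}$, where $\lambda>\rho$, and integrate over $s$. Since $\E e^{-u\tau}=e^{-s\sqrt u}$, we obtain for $A_\lambda=1/(z+\lambda)$ that
\begin{equation}\label{eq:two}
L_\eps(A_\lambda)=\int_0^\infty f_{1/2}[A_\lambda](t)\,h_2(t)\dd t+\int_{[0,\rho]}\frac{\mathrm d\mu(r)}{\lambda^2-r^2}.
\end{equation}
In particular, $\int_0^\infty(1+t)^{-3/2}h_2(t)\dd t<\infty$ by \eqref{eq:asy}.

\emph{Step 2.} We show that the first integral in \eqref{eq:two} equals $\int_0^\infty f_{1/N}[A_\lambda]\,h_N\dd t$. We may assume $n\ge2$. For even $j\le N$ and $y>0$, Fubini's theorem gives
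\begin{equation}\label{eq:lap}
L_\eps\Big(\frac1{y+z^j}\Big)=\int_0^\infty e^{-yt}h_j(t)\dd t .
\end{equation}
For $j=2$ this is at most $C(y^{-1}+y^{-3/2})$, by Step 1.

Fix $\theta\in(\pi/(2n),\pi/n)$. By \eqref{eq:Keven}, the function $\omega(\xi)=L_\eps(1/(\xi-z^2))$ is holomorphic for $|\arg\xi|>\pi/(2n)$. Apply Lemma \ref{lem:key} with $n$ in place of $N$, and with $\rho$ and $\delta$ so small that $U_\delta$ misses the arc $\{|\xi|=1,\ |\arg\xi|\ge\theta\}$. This is possible by \eqref{eq:U} and \eqref{eq:cos}. It gives $1/(x-\xi)\ll C/(x+\lambda')$ with respect to $\mathcal S_n$, uniformly on the arc, for some $\lambda'>0$. Substituting $x=z^2/r$ we get $1/(z^2-r\xi)\ll C/(z^2+r\lambda')$ with respect to $\SN$, for all $r>0$. As $L_\eps$ is positive,
\begin{equation}\label{eq:omega}
|\omega(\xi)|\le C\big(|\xi|^{-1}+|\xi|^{-3/2}\big),\qquad|\arg\xi|\ge\theta .
\end{equation}
Let $\gamma'$ be the positively oriented boundary of the sector $|\arg\xi|\le\theta$. Suppose that $\phi$ is rational, has no pole in this sector, and vanishes at $0$ and $\infty$. Then \eqref{eq:omega} and the residue theorem in the complementary sector give
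\begin{equation}\label{eq:dunford}
L_\eps\big(\phi(z^2)\big)=\frac1{2\pi\ii}\int_{\gamma'}\phi(\xi)\omega(\xi)\dd\xi .
\end{equation}
For $\beta,y>0$ consider
\[ \phi(\xi)=\frac1{\beta+\xi}-\frac1{\beta(1+\xi)},\qquad\phi_y(\xi)=\frac1{y+\xi^n}-\frac1{y(1+\xi)} . \]
By \eqref{eq:stieltjes}, $\int k_{1/n,\beta}(y)y^{-1}\dd y=1/\beta$ and $\phi=\int k_{1/n,\beta}(y)\phi_y\dd y$ on $\gamma'$. Since $n\theta<\pi$, we have $|y+\xi^n|\ge c(y+|\xi|^n)$ on $\gamma'$, and therefore
\[ |\phi_y(\xi)|\le C\min\Big(\frac1{y+|\xi|^n}+\frac1{y|\xi|},\ \frac1y-\frac1{y+|\xi|^n}+\frac{|\xi|}y\Big). \]
Using \eqref{eq:stieltjes} once more, $\int k_{1/n,\beta}(y)|\phi_y(\xi)|\dd y\le C_\beta\min(|\xi|^{-1},|\xi|)$. Hence we may integrate \eqref{eq:dunford}, written for $\phi_y$, against $k_{1/n,\beta}(y)\dd y$. The multiples of $L_\eps(1/(1+z^2))$ cancel, and \eqref{eq:lap} gives
\[ \int_0^\infty e^{-\beta t}h_2(t)\dd t=\int_0^\infty k_{1/n,\beta}(y)L_\eps\Big(\frac1{y+z^N}\Big)\dd y=\int_0^\infty f_{1/n}[A_\beta](t)\,h_N(t)\dd t . \]
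Integrate this against $k_{1/2,\lambda}(\beta)\dd\beta$. By \eqref{eq:stieltjes}, $e^{-\beta t}$ turns into $f_{1/2}[A_\lambda](t)$, and $f_{1/n}[A_\beta]$ turns into $f_{1/N}[A_\lambda]$. All terms are non--negative, so the claim follows.

\emph{Step 3.} We have proved \eqref{eq:even} for $\psi=1/(z-\zeta)$ with real $\zeta<-\rho$. In particular, $h_N(t)\min(t^{1/N-1},t^{-1/N-1})$ is integrable. By \eqref{eq:bound} and \eqref{eq:Leps}, both sides of \eqref{eq:even} for this $\psi$ are holomorphic in $\zeta$ on the connected set $\C\setminus K$, so they agree there. Differentiation in $\zeta$ and partial fractions complete the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:main}(ii)]
As $R(u^{1/N})$ is a Laplace transform, $R$ has no pole in $\Sigma$. By \eqref{eq:Keven}, $R\in V$, where $d$ and $m$ are the orders of its pole at $-\rho$ and of its zero at infinity. The function $R/g$ is positive at $\infty$, and by \eqref{eq:refl} also at $-\rho$. Since $R'(0)<0$, it follows from \eqref{eq:asy} that $f_{1/N}[R]/f_{1/N}[g]$ is bounded away from $0$. The same holds for
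\[ \frac{R(-r)-R(r)}{g(-r)-g(r)},\qquad0<r<\rho, \]
which is positive and has positive limits at both endpoints. So for a small $\eta>0$, the function $\psi=R-\eta g$ satisfies
\[ f_{1/N}[\psi]\ge0,\qquad\psi(-r)\ge\psi(r)\ \ (0<r<\rho),\qquad(\psi/g)(\infty)\ge0,\qquad(\psi/g)(-\rho)\ge0 . \]
For $c<1$, the function $\psi_c$ inherits the first inequality, and the second one on $(0,\rho]$. Let $L$ be any state. By Lemma \ref{lem:even}, $L_\eps(\psi_c)\ge0$, and then $L(\psi)\ge0$ by \eqref{eq:dec}. Thus $L(R)\ge\eta>0$, and $R\in\SN$ by Lemma \ref{lem:unit}.
\end{proof}

\section{Consequences and examples}\label{sec5}
We first settle the case of ME parameters for every $\alpha$.

\begin{corollary}\label{cor:ME}
Let $R$ be the Laplace transform of an ME distribution on $(0,\infty)$ that is not PH, and let $0<\alpha\le1$. Then $R(u^\alpha)$ is GMML if and only if $\alpha\le1/2$. In that case the indices $\alpha$ and $2\alpha$ suffice.
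\end{corollary}
\begin{proof}
Write $R(z)=\E e^{-zX}$, so that $R'(0)=-\E X\ne0$. For $\alpha>1/2$ apply Theorem \ref{th:main}(i). The abscissa of convergence of the Laplace transform of a positive measure is a singular point. This gives (P), and \eqref{eq:refl} is then obvious. Moreover, $R(\sqrt u)$ is the transform of a mixture of stable densities of index $1/2$, which is strictly positive. By Theorem \ref{th:main}(ii), $R\in\mathcal S_2$.
\end{proof}

For instance, the ME density $\frac23e^{-x}(1+\cos x)$ violates both conditions of Theorem \ref{th:OC}. Its matrix Mittag--Leffler version is nevertheless a finite absorption time for every $\alpha\le1/2$.

If $\alpha$ is left free, the criterion involves only values of $R$ on the real line.

\begin{corollary}\label{cor:some}
Let $R'(0)\ne0$. Then $R(u^\alpha)$ is GMML for some $\alpha\in(0,1]$ if and only if \emph{(P)} and \eqref{eq:refl} hold and $R'<0$ on $[0,\infty)$. The set of such $\alpha$ is then an interval $(0,1/N_0]$, where $N_0$ is an integer.
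\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{th:LT} and the proof of necessity in Theorem \ref{th:main}. Conversely, Theorem \ref{th:LT} provides an even $N$ to which Theorem \ref{th:main}(ii) applies. By Lemma \ref{lem:index}, $N_0$ is the least $N$ with $R\in\SN$.
\end{proof}

\begin{example}
Every value of $N_0$ occurs. PH parameters give $N_0=1$. For $N\ge2$, choose $\zeta$ with $\pi/(2N)<\arg\zeta<\pi/(2N-2)$ and $\re\zeta^N<-1$, and let
\[ R(z)=\frac1{1+z}+\frac{\eta z}{(z-\zeta)(z-\bar\zeta)} . \]
Lemma \ref{lem:unit} with $\rho=d=m=1$ shows that $R\in\SN$ for small $\eta>0$. But $R(u^{1/(N-1)})$ has a pole in the right half--plane, so $R\notin\mathcal S_{N-1}$.
\end{example}

\begin{example}
A rational transform in $u^\alpha$, a positive density and tail index $\alpha$ do not suffice for a representation. Take $R(z)=1/(1+z+z^2)$. By Theorem \ref{th:LT}, $R(u^\alpha)$ has all three properties for small $\alpha$. As $R$ has no real pole, it is not GMML for any $\alpha$.
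\end{example}

\begin{example}\label{ex:odd}
For odd $N\ge3$, the conditions of Theorem \ref{th:main}(ii) are necessary but not sufficient, even if all poles of $R$ are real. Let $\zeta$ be the principal $N$th root of $-2^{-N}+\ii\beta$, with $\beta$ large. Then $\arg\zeta>\pi/(2N)$ and $v(\zeta)\ge v(-1/2)$. Hence (b) with $\rho=1$ implies $|R(\zeta)|\le R(-1/2)$.

Fix $\theta'\in(\pi/(2N),\arg\zeta)$. By Runge's theorem, there is a real polynomial $\Pi$ in $1/(z+2)$ that is as small as we like on $\{|\arg z|\le\theta'\}\cup[-1,0]$ and as large as we like at $\zeta$. Put
\[ R(z)=\frac1{1+z}+\frac{z\,\Pi}{(z+2)^2}. \]
For suitable $\Pi$ we have $R'(0)<0$, inequality \eqref{eq:refl}, and $f_{1/N}[R]>0$ by \eqref{eq:bound}, while $|R(\zeta)|>R(-1/2)$. So $R\notin\SN$, although its only poles are $-1$ and $-2$.
\end{example}

\begin{remark}
For $\alpha>1/3$ the case $R'(0)=0$ is settled by Lemma \ref{lem:index}. Only the index $2\alpha$ can then occur, so $R(u^\alpha)$ is GMML exactly when $\alpha\le1/2$ and $R(z)=\tilde R(z^2)$ for a PH transform $\tilde R$.
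\end{remark}

\section{Conclusion}\label{sec6}
The phase--type hypothesis in the semi--Markov representation of \cite{ABB1} has been replaced by necessary and sufficient conditions, for all real parameters with $R'(0)\neq0$ and all $\alpha\in(0,1]$. The conditions are explicit when $\lfloor1/\alpha\rfloor$ is $1$ or even, for all ME parameters, and when $\alpha$ is left free. For odd $\lfloor1/\alpha\rfloor\ge3$ the criterion asks for the existence of a mixing vector. Example \ref{ex:odd} shows that it cannot be reduced to the location of the poles and the two inequalities of the even case. We have not treated $R'(0)=0$ for $\alpha\le1/3$, nor transforms involving incommensurable powers of $u$. Finally, the proof uses a separation argument and gives no bound on the number of states, so constructing small representations remains an open problem.

\end{document}
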